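\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bff}{\mathbf f}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\operatorname{Rm}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{thrm}{Theorem}
\newtheorem*{coro}{Corollary}

\begin{document}

\title{Optimal equiboundedness of the Weil-Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best uniform bounds for the derivatives of the Weil-Petersson metric in the Bers embedding are determined up to an absolute factor. At a harmonic Beltrami differential of supremum norm $r<1$, every derivative of order $k$ in directions of unit supremum norm is bounded by $C\,k!\sqrt{k+1}\,(1-r)^{-k-3/2}$. The constant is independent of $k$, $r$, the surface and its topological type. Pinching a geodesic shows that the bound is optimal for all $k\ne1$ and all $r$, in every Teichm\"uller space of positive dimension. Two-sided estimates in terms of the systole follow for all covariant derivatives of curvature. The proof combines Sturm comparison along geodesics with a decay estimate for the Neumann series of the Beltrami equation.
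\end{abstract}

\section{Introduction.}

Let $R$ be a hyperbolic Riemann surface of finite area. The space $B_{Harm}(R)$ of harmonic Beltrami differentials carries the supremum norm $\|\ \|_\infty$ and the Weil-Petersson norm $\|\ \|_2$. By the theorem of Ahlfors and Weill \cite{AW}, the ball $\|\mu\|_\infty<1$ is a coordinate chart for Teichm\"uller space. Up to a linear map it is the ball of radius $1/2$ in the Bers embedding. Write $g_\mu(\alpha,\beta)$ for the Weil-Petersson product, at the point $\mu$, of the coordinate vectors $\alpha,\beta\in B_{Harm}(R)$. For real parameters $t_j$ set
\[
D^kg_\mu[\mu_1,\dots,\mu_k](\alpha,\beta)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\,g_{\mu+\sum t_j\mu_j}(\alpha,\beta)\Big|_{t=0},
\]
and let $\|D^kg_\mu\|$ be the largest absolute value of this quantity for $\|\mu_j\|_\infty\le1$ and $\|\alpha\|_2,\|\beta\|_2\le1$. The same number bounds the corresponding complex derivatives.

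Wolpert's equiboundedness theorem \cite{Weq} states that, for a given order and topological type, $\|D^kg_0\|$ is bounded independently of $R$. His constants are not estimated as functions of the order or of the type. We find their exact size up to an absolute factor, and do so throughout the chart.

\begin{thrm}
There are absolute constants $c,C>0$ with the following properties. For every $R$, every $k\ge0$ and every $\mu\in B_{Harm}(R)$ with $\|\mu\|_\infty=r<1$,
\[
\|D^kg_\mu\|\le C\,\frac{k!\,\sqrt{k+1}}{(1-r)^{k+3/2}}.
\]
For every topological type other than the thrice punctured sphere, every $k\neq1$ and every $0\le r<1$, the supremum of $\|D^kg_\mu\|$ over surfaces of that type and differentials with $\|\mu\|_\infty=r$ is at least $c\,k!\sqrt{k+1}\,(1-r)^{-k-3/2}$.
\end{thrm}

Thus the best constant in Wolpert's theorem is comparable to $k!\sqrt k$ for $k\ge2$. The exception $k=1$ is necessary, because $Dg_0=0$. The case $k=0$ gives the exact rate at which uniform control of the metric is lost at the edge of the chart. In particular there is no uniform bound on a larger ball.

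\begin{coro}
Let $\ell$ be the minimum of $1$ and the systole of $R$. On Weil-Petersson unit vectors, the $m$-th covariant derivative of the curvature tensor is at most $C^{m+1}m!\,\ell^{-1-m/2}$. If $\ell$ is below a threshold depending only on $m$, its maximum on unit vectors is at least $c^{m+1}m!\,\ell^{-1-m/2}$. The constants are absolute.
\end{coro}

The proof has three parts. First, we write the metric as the trace of a product of two operators built from the Beurling transform. A mixed derivative is encoded by a single Beltrami coefficient with values in a commutative algebra, which avoids the exponential loss in the polarization inequality. Second, we estimate the Taylor coefficients of the kernel of the Ahlfors-Weill map. The kernel decays slowly only along geodesics on which the Beltrami coefficient has norm close to one, and such geodesics cannot branch. Third, we show that the Neumann series of a harmonic Beltrami coefficient decays at a polynomial rate, even when the coefficient has norm one. We do not compute the absolute constants, nor the best bound for a prescribed number of holomorphic and of antiholomorphic differentiations.

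Burns, Masur and Wilkinson \cite{BMW} bounded derivatives of the metric by Cauchy estimates on quasi-Fuchsian space. The holomorphic extension of the metric to that space is studied in \cite{LS,El}. Wolpert \cite{Weq} obtained the power $systole^{-k/2}$ for each fixed type and order, and noted its optimality in orders one and two. Curvature, which is the case of order two, has been bounded independently of the genus by Huang \cite{Hu}, Teo \cite{Te}, Wolf-Wu \cite{WW} and Bridgeman-Wu \cite{BW}. For a fixed type, complete expansions of the metric at the compactification divisor are given in \cite{MS,MZ}.

Several of our tools are borrowed. The trace formula is a variant of the description of the metric by Grunsky operators, for which see Takhtajan-Teo \cite{TT}. Sturm comparison for the Schwarzian goes back to Nehari \cite{Ne}, and was developed by Chuaqui-Osgood \cite{CO}. Lemma \ref{mult} is equivalent to an inequality of Tennie, Vedral and Schilling \cite{TVS} for hard-core bosons. The decay argument is modeled on that of Nash \cite{Na}.

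\section{The Weil-Petersson metric as a trace.}

Write $R=\HH/\Gamma$, let $\LL$ be the lower half plane, and put $y=\Im z$. Lebesgue measure is $d^2z$, hyperbolic area is $\Lambda=y^{-2}d^2z$, and hyperbolic distance is $d$. The letters $c,C$ denote positive absolute constants, which may change from line to line. A harmonic Beltrami differential lifts to a bounded function
\[
\mu(z)=(z-\bar z)^2q(\bar z),\qquad q\ \text{holomorphic on }\LL .
\]
We extend it to $\LL$ by $\mu(\bar z)=\overline{\mu(z)}$. The extension has the same form there.

Let $\|\mu\|_\infty<1$ and let $F$ be the quasiconformal map with coefficient $\mu$ fixing $0,1,\infty$. On the deformed surface $R^\mu$ the coordinate vector $\alpha$ is represented by $L^\mu\alpha$, where $(L^\mu\alpha)\circ F=\alpha(1-|\mu|^2)^{-1}F_z/\overline{F_z}$. By \cite{Ah},
\begin{equation}\label{wp}
g_\mu(\alpha,\beta)=\int_R\alpha\,(\varphi\circ F)F_z^2\,d^2z,\qquad
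\varphi(z)=\frac{12}\pi\int_\HH\frac{\overline{L^\mu\beta(w)}}{(z-\bar w)^4}\,d^2w .
\end{equation}
Here $y^2\bar\varphi$ is the harmonic projection of $L^\mu\beta$.

The Beurling transform $T$ is the unitary operator on $L^2(\CC,d^2z)$ with kernel $-\pi^{-1}(z-w)^{-2}$. It satisfies $\bar\partial T=\partial$. We write $\|\ \|$ for the norm of this $L^2$ space. Suppose that $\sigma$ is harmonic in each half plane, not necessarily invariant or symmetric, and that $\|\sigma\|_\infty\le r<1$. Let $F$ now be the normalized map with coefficient $\sigma$. Off the diagonal, the operator $G_\sigma=(1-T\sigma)^{-1}T$ has kernel
\begin{equation}\label{kernel}
G_\sigma(z,w)=-\frac1\pi\,\frac{F_z(z)F_z(w)}{(F(z)-F(w))^2}.
\end{equation}
Indeed, for $h\in C_c^\infty(\CC\setminus\RR)$ the function $u(z)=\pi^{-1}\int F_z(w)h(w)(F(z)-F(w))^{-1}d^2w$ is a Cauchy transform composed with $F$. It has finite Dirichlet integral and $u_{\bar z}=\sigma u_z+h$, so $u_z=G_\sigma h$.

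For fixed $r$, the coefficients $\sigma$ form a compact family under locally uniform convergence off $\RR$. The map $F$ depends continuously on $\sigma$, both uniformly on the sphere \cite{AB} and, by interior elliptic estimates, in $C^1_{loc}(\CC\setminus\RR)$. Moving $z$ to $\pm i$ by a real affine map, we obtain
\begin{equation}\label{distortion}
|y\,F_z(z)|\le C_r\operatorname{dist}(F(z),F(\RR)),
\end{equation}
where the distance is Euclidean and $C_r$ depends only on $r$.

Let $\chi_+,\chi_-$ be the characteristic functions of $\HH,\LL$. Let $P_\pm$ be the orthogonal projections onto the square-integrable holomorphic functions on these half planes, and let $\iota h(z)=h(\bar z)$. The formula for the Bergman kernel gives $\chi_\pm T\chi_\mp\iota=P_\pm$. Since $TT^*=1$, it follows that $\chi_\pm T\chi_\pm T^*\chi_\pm=\chi_\pm-P_\pm$, and so $P_\pm T\chi_\pm=0$. Define
\[
G=G_\mu,\qquad \Omega_\pm=\chi_\pm G_{\chi_\pm\mu}\,\chi_\mp\iota=(1-\chi_\pm T\chi_\pm\mu)^{-1}P_\pm .
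\]
If $h$ is supported in $\LL$ and $\omega=Gh$, then $\chi_+\omega=\chi_+T\chi_+\mu\omega+\psi$ with $\psi$ in the range of $P_+$. Applying $P_+$ shows that $\psi=P_+\omega$. This and the symmetric statement give
\begin{equation}\label{factor}
\chi_\pm G\chi_\mp=\Omega_\pm P_\pm G\chi_\mp .
\end{equation}

The group $\Gamma$ acts unitarily on square-integrable forms of types $(1,0)$ and $(0,1)$, and all of these operators intertwine the actions. Let $\cF$ be a fundamental domain in $\HH\cup\LL$. For a kernel with $|X(z,w)|^2d^2z\,d^2w$ invariant, put
\[
\|X\|_\Gamma^2=\int_{\cF\times\CC}|X|^2=\int_{\CC\times\cF}|X|^2 .
\]
For intertwining operators $X,Y$ of finite norm, put $\tr(XY)=\int_{\cF\times\CC}X(z,w)Y(w,z)$. This is the usual $\Gamma$-trace \cite{At}. It depends only on the product $XY$, and $\tr(XY)=\tr(YX)$. Composition with a bounded intertwining operator is bounded for $\|\ \|_\Gamma$.

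\begin{lemma}\label{trace}
Let $X_+=P_-G\alpha\Omega_+$ and $X_-=P_+G\beta\Omega_-$. These operators are real analytic in $\mu$ for the norm $\|\ \|_\Gamma$, and
\[
g_\mu(\alpha,\beta)=12\pi\tr(X_+X_-).
\]
The homogeneous expansion of $g$ at the origin converges on $\|\mu\|_\infty<1$ and can be differentiated term by term.
\end{lemma}

\begin{proof}
Apply (\ref{kernel}) and (\ref{distortion}) with $\sigma=\chi_+\mu$. This gives
\[
\int_\HH|\Omega_+(z,w)|^2d^2w=\frac{|F_z(z)|^2}{\pi^2}\int_{F(\LL)}\frac{d^2\zeta}{|F(z)-\zeta|^4}\le \frac{C_r^2}{\pi y^2}.
\]
Hence $\|\alpha\Omega_+\|_\Gamma$ is locally bounded in $\mu$, and likewise $\|\beta\Omega_-\|_\Gamma$. A change of variable in (\ref{wp}) gives
\[
g_\mu(\alpha,\beta)=12\pi\int_{\cF\cap\HH}\int_\LL\alpha(z)\beta(w)G(z,w)^2\,d^2w\,d^2z=12\pi\tr(\alpha\chi_+G\chi_-\cdot\beta\chi_-G\chi_+).
\]
Insert (\ref{factor}) and move $P_-G\chi_+$ to the front to obtain the formula.

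Now regard $\chi_+\mu$ and $\chi_-\mu$ as independent variables. The operators $G$, $\alpha\Omega_+$ and $\beta\Omega_-$ are holomorphic in operator norm on the product of the two unit balls. The last two are locally bounded for $\|\ \|_\Gamma$, so they are holomorphic for that norm. Thus $X_\pm$ and $g$ extend holomorphically to this balanced domain.
\end{proof}

\section{Mixed derivatives and the damping function.}\label{jets}

Fix $k\ge1$ and $\mu_1,\dots,\mu_k\in B_{Harm}(R)$ with $\|\mu_j\|_\infty\le1$. Let
\[
\cA=\CC[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2),\qquad \mu=\sum_jt_j\mu_j .
\]
Taylor expansion in the real variables $t_j$ is a homomorphism into $\cA$. Identities valid for small $t$ therefore hold for $\cA$-valued functions, kernels and operators. We use this interpretation through the proof of Theorem \ref{origin}. An element of $\cA$ is invertible when its constant term is nonzero. We write $\xi_n$ for the part of $\xi$ of degree $n$, and $\dot\xi=\sum n\xi_n$. The map $\xi\mapsto\dot\xi$ is a derivation.

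\begin{definition}
Give $\cA$ the Hermitian norm $|\ |$ for which the monomials are orthogonal and a monomial of degree $n$ has squared norm $w_n=(k-n)!/(n!\,k!)$. Let $\|\xi\|_*$ be the operator norm of multiplication by $\xi$. Write $\Re\xi\ge a$ if $\Re\langle\xi\eta,\eta\rangle\ge a|\eta|^2$ for all $\eta\in\cA$. The damping function is
\[
v=1-\frac1k\sum_j|\mu_j|^2 .
\]
\end{definition}

Since $|1|=1$, we have $|\xi|\le\|\xi\|_*$. If $\Re\xi\ge a>0$, then $\|\xi^{-1}\|_*\le1/a$. Integral norms of $\cA$-valued functions and kernels are formed with $|\ |$. Since $w_nw_{k-n}=k!^{-2}$, the coefficient of $t_1\cdots t_k$ in a product $\xi\eta$ has modulus at most $k!\,|\xi||\eta|$. Lemma \ref{trace} therefore gives
\begin{equation}\label{reduction}
\big|D^kg_0[\mu_1,\dots,\mu_k](\alpha,\beta)\big|\le12\pi\,k!\,\|X_+\|_\Gamma\|X_-\|_\Gamma .
\end{equation}

\begin{lemma}[compare \cite{TVS}]\label{mult}
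For complex numbers $c_j$ we have $\|\sum c_jt_j\|_*^2\le k^{-1}\sum|c_j|^2$. In particular $\|\mu(z)\|_*^2\le1-v(z)$.
\end{lemma}

\begin{proof}
We may assume that $c_j\ge0$ and $\sum c_j^2=1$. Index the normalized monomials by subsets $A$ of $\{1,\dots,k\}$. Multiplication from degree $n-1$ to degree $n$ is $(n(k-n+1))^{-1/2}$ times the matrix with entry $c_j$ in position $(A\cup\{j\},A)$. For a nonnegative unit vector $(x_A)_{\#A=n}$ put
\[
\Sigma=\sum_{\#A=n-1}\Big(\sum_{j\notin A}c_jx_{A\cup\{j\}}\Big)^2,\qquad \lambda=\sum_{\#A=n}x_A^2\sum_{j\in A}c_j^2 .
\]
Apply the Cauchy-Schwarz inequality to the inner sum, first with the factors $1$ and $c_jx_{A\cup\{j\}}$, and then with the factors $c_j$ and $x_{A\cup\{j\}}$. The results are $\Sigma\le(k-n+1)\lambda$ and $\Sigma\le n-(n-1)\lambda$. Use the first if $\lambda\le n/k$ and the second otherwise. In either case $\Sigma\le n(k-n+1)/k$.
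\end{proof}

In what follows $\nabla$ and $\Delta$ are the hyperbolic gradient and Laplacian, and $B$ is a hyperbolic disc of radius one in the universal cover.

\begin{lemma}\label{damping}
The damping function has the following properties.
\begin{enumerate}[(i)]
\item $|\nabla v|^2\le Cv$ and $\Delta v\ge4-Cv$.
\item $\int_B(\epsilon+v)^{-1}\Lambda\le C\epsilon^{-1/2}$ for $\epsilon>0$.
\item Consider a family of pairs of nondegenerate geodesic segments which is compact modulo isometries. Suppose that the two segments of each pair lie on different geodesics. Then there is $\eta>0$, depending only on the family, such that $v$ has integral at least $\eta$ over one segment of each pair.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $v=1-|\nu|^2$ for one harmonic $\nu$ with $\|\nu\|_\infty\le1$. Cauchy estimates bound the covariant derivatives of $v$ through order three by an absolute constant. Away from the zeros of $\nu$ we have $\Delta\log|\nu|^2=-4$, that is,
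\[
\Delta v=4(1-v)-\frac{|\nabla v|^2}{1-v}.
\]
A nonnegative function with bounded Hessian satisfies $|\nabla v|^2\le Cv$. Hence $\Delta v\ge4-Cv$ where $v\le1/2$. Elsewhere this inequality follows from the boundedness of $\Delta v$. These bounds pass to averages, which proves (i).

Use the unit disc coordinate $x_1+ix_2$ centered on $B$, and cover $B$ by a bounded number of squares of small absolute size. Suppose that $v$ is below a small absolute constant somewhere in a square. By (i) and the bound on third derivatives, one of $v_{x_1x_1},v_{x_2x_2}$ is at least $c$ on the whole square. The set $\{v<x\}$ then meets each line of the square in that direction in length at most $C\sqrt x$. So $B\cap\{v<x\}$ has area at most $C\sqrt x$ for all $x>0$. Integrating against $(\epsilon+x)^{-2}dx$ proves (ii).

For (iii) it suffices to bound below the sum of the two integrals of $1-|\nu|^2$, for one harmonic $\nu$ with $\|\nu\|_\infty\le1$. If there were no such bound, a normal families limit would have $|\nu|=1$ on both segments of some pair. Place one segment on the imaginary axis and write $|\nu|=|\phi|\sin^2\arg z$ with $\phi$ holomorphic. Both $|\nu|$ and $\sin\arg z$ attain their maximum on the segment. So the harmonic function $\log|\phi|$ vanishes there together with its gradient, and $|\phi|\equiv1$. Then $|\nu|<1$ off the axis, a contradiction.
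\end{proof}

Let $e=|\alpha|^2$ with $\alpha$ harmonic, or $e=y^2|\psi|^2$ with $\psi$ holomorphic. The value of $e$ at the center of $B$ is at most $C\int_Be\Lambda$. Fubini's theorem gives, for $\Theta\ge0$,
\begin{equation}\label{mean}
\int e\,\Theta\,\Lambda\le C\Big(\sup_B\int_B\Theta\,\Lambda\Big)\int e\,\Lambda .
\end{equation}
The unmarked integrals may be taken over a half plane or, by unfolding, over $R$ when $e$ and $\Theta$ are invariant. The discs lie in the universal cover, so the injectivity radius does not enter.

\section{The Ahlfors-Weill kernel.}

We first express the kernel of $\Omega_+$ by an ordinary differential equation. Write $\mu=(z-\bar z)^2q(\bar z)$ on $\HH$. Choose solutions of $Y''+qY=0$ on $\LL$ with $Y_1'Y_2-Y_1Y_2'=1$. For any solution $Y$ put $W(z)=Y(\bar z)+(z-\bar z)Y'(\bar z)$. Up to a M\"obius transformation, which does not change (\ref{kernel}), the map with coefficient $\chi_+\mu$ is $Y_1/Y_2$ on $\LL$ and $W_1/W_2$ on $\HH$ \cite{AW}. Its $z$-derivatives are $Y_2^{-2}$ and $W_2^{-2}$. For $z,w\in\HH$ define
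\[
U_0=Y_1(\bar z)Y_2(\bar w)-Y_2(\bar z)Y_1(\bar w),\qquad U_1=W_1(z)Y_2(\bar w)-W_2(z)Y_1(\bar w).
\]
Let $K=y\,\partial_z-i$. This is the covariant derivative of $(1,0)$-forms, and $y\partial(\nu\omega)=\nu K\omega$ for harmonic $\nu$. From (\ref{kernel}) and $\partial_zU_1=(U_1-U_0)/(z-\bar z)$ we get
\begin{equation}\label{awkernel}
G_{\chi_+\mu}(\bar z,\bar w)=\frac{-1}{\pi U_0^2},\qquad \Omega_+(z,w)=\frac{-1}{\pi U_1^2},\qquad K\Omega_+(z,w)=\frac{iU_0}{\pi U_1^3}.
\end{equation}

Parameterize the geodesic from $z$ to $w$ by half the arclength $s$. Choose the half plane coordinate in which it is $s\mapsto ie^{2s}$. For $u(s)=e^{-s}Y(-ie^{2s})$ one finds $u'=-e^{-s}W(ie^{2s})$ and
\begin{equation}\label{ode}
u''=(1-\mu(ie^{2s}))\,u .
\end{equation}
Let $\bS$ and $\bC$ be the solutions with initial data $(u,u')=(0,1)$ and $(1,0)$, and let $\bff=\bS/\bC=\int_0^s\bC^{-2}$. Their values at $s=d(z,w)/2$ are written $\bS(z,w)$, $\bC(z,w)$, $\bff(z,w)$. In the chosen coordinate $U_0=2ie^s\bS$ and $U_1=2ie^s\bC$. Under real M\"obius maps $Y$ and $W$ transform with weight $-1/2$ in $\bar z$ and $z$ respectively. So in any coordinate, up to scalar factors of modulus one,
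\begin{equation}\label{normalize}
U_0=2\sqrt{\Im z\,\Im w}\;\bS(z,w),\qquad U_1=2\sqrt{\Im z\,\Im w}\;\bC(z,w).
\end{equation}
By constancy of the Wronskian, $\bS(z,w)=\bS(w,z)$, and $\bC(z,w)$ is the terminal value of $\bS'$ for the reversed segment.

\begin{lemma}\label{sturm}
Let $u$ be $\bS$ or $\bC$, and let $s>0$.
\begin{enumerate}[(i)]
\item $\|u(s_1)/u(s)\|_*\le1$ for $0\le s_1\le s$, and $\Re(1/\bff)\ge1/s$. If $s-1\le s_1\le s$ and $s_1\ge0$, then $\Re(u'/u)(s)\ge\frac18\int_{s_1}^sv$.
\item $\|\bC(z,w)/\bC(z,w')\|_*\le e^{Cd(w,w')}$. The same holds for $\bS$ if the segment $[w,w']$ has distance at least $2$ from $z$.
\item $\|\bS^{-1}\|_*\le s^{-1}$, $|\bS^{-2}|^2\le\pi^2s^{-6}$, and $\sum_{n\le M}\|\bff_n\|_*\le C\sqrt M$ for $M\ge1$.
\item $\|\dot\bC/\bC\|_*\le s^2/2$ and $\|\dot\bff\|_*\le s^3/3$.
\item $\int_{d(z,w)>2}|\bS(z,w)^{-2}\xi|^2\Lambda(w)\le C|\xi|^2$ for $\xi\in\cA$.
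\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{mult} gives $\Re(1-\mu)\ge v/2$. For $\phi=u\xi$ with $\xi\in\cA$, integration by parts gives
\[
\Re\langle\phi'(s),\phi(s)\rangle\ge\int_0^s\big(|\phi'|^2+\tfrac12v|\phi|^2\big).
\]
Thus $|\phi|$ is nondecreasing. The vector $\phi(s)$ is arbitrary, so the first claim follows. For $u=\bS$ the right side is at least $|\phi(s)|^2/s$, and reversing the segment gives the second claim. For the third, either $|\phi|\ge|\phi(s)|/2$ on $[s_1,s]$, or $\int_{s_1}^s|\phi'|^2\ge|\phi(s)|^2/4$.

(ii) By (i), $\|u''(s_1)/u(s)\|_*\le2$ for $s_1\le s$. Hence $\|\bC'/\bC\|_*\le2s$. For $s\ge1$, Taylor's formula on $[s-1,s]$ gives $\|u'/u\|_*\le3$. As a function of $w$, each of $U_0,U_1$ has the form $Y(\bar w)$, and $\|W/Y\|_*=\|u'/u\|_*$. So $\Im w\,\|Y'/Y\|_*\le2$ in the stated ranges. Integrate this logarithmic derivative along $[w,w']$ and use (\ref{normalize}).

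(iii) Write $\xi\ll\sum c_n\tau^n$ if $\|\xi_n\|_*\le c_n$ for all $n$. This relation is preserved by products and integrals. The function $\phi=u/u(s)$ solves $\phi-\phi''=\mu\phi$ on $[0,s]$, with $\phi(s)=1$ and with $\phi(0)=0$ or $\phi'(0)=0$. Solve it degree by degree with the Green's function of $1-d^2/ds^2$. The degree zero term and the Green's function are nonnegative. In the Dirichlet case their derivatives at $0$ are nonnegative too. Hence $\phi'(0)=1/\bS(s)$ in the first case, and $\phi(0)=1/\bC(s)$ in the second, are majorized by their values for the constant coefficient $\tau$. With $a=\sqrt{1-\tau}$ this reads
\[
\bS^{-1}\ll\frac a{\sinh as}=\frac1s\prod_{j\ge1}\Big(1+\frac{s^2(1-\tau)}{\pi^2j^2}\Big)^{-1},\qquad \bC^{-1}\ll\frac1{\cosh as}.
\]
Each factor of the product has nonnegative Taylor coefficients with sum one. Those of the first factor are at most $\pi^2/s^2$. The coefficients of the square of the product therefore have sum one and are at most $\pi^2/s^2$. This gives the bounds for $\bS$. Finally $\bff\ll\int_0^\infty\cosh^{-2}(as)\,ds=(1-\tau)^{-1/2}$.

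(iv) Since $\dot\mu=\mu$, equation (\ref{ode}) gives $(\bC^2(\dot\bC/\bC)')'=-\mu\bC^2$. Integrate twice and use (i). Then use $\dot\bff=-2\int_0^s\bC^{-2}\,\dot\bC/\bC$.

(v) Let $h$ be $\cA$-valued and supported in $\LL$, and put $\omega=G_{\chi_+\mu}h$. Then $\omega=T(\chi_+\mu\omega+h)$, so $\|\omega\|^2\le\|\chi_+\omega\|^2+\|h\|^2$. Thus $\|\chi_-\omega\|\le\|h\|$, which is a form of Grunsky's inequality. We may take $z=i$. Let $h$ be $\xi$ times a fixed radial bump function of integral one, supported within Euclidean distance $1/2$ of $-i$. By (\ref{awkernel}) and the mean value property, $\omega(\bar w)=-\pi^{-1}U_0(z,w)^{-2}\xi$ when $d(z,w)>2$. The claim follows from (\ref{normalize}).
\end{proof}

Fix a disc $B$ with center $z_0$, and define
\[
p(w)=\int_B|\bC(z,w)^{-2}|^2\Lambda(z).
\]

\begin{lemma}\label{pointwise}
$p(w)\le C(1+d(z_0,w))^{-3}$.
\end{lemma}

\begin{proof}
Since $\|\bC^{-1}\|_*\le1$, we may assume that $d_0=d(z_0,w)$ is large. We claim that
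\begin{equation}\label{average}
\int_B|\bff(z,w)\xi|^2\Lambda(z)\le Cd_0|\xi|^2\qquad(\xi\in\cA).
\end{equation}
Use a unit disc coordinate $\zeta$ which is M\"obius in $\bar z$ and vanishes at $w$. The differential $U_0(\cdot,w)$ becomes a holomorphic function $Y(\zeta)$ with $Y/\zeta$ invertible. On a ray from $w$ we have $|\zeta|=\tanh s$, and $\bS$ is a constant multiple of $Y\cosh s$. Its logarithmic derivative in $s$ is $1/\bff(z,w)$. Hence the invertible holomorphic function
\[
h_r(\zeta)=1+(1-r^2)\big(\zeta Y'(\zeta)/Y(\zeta)-1\big)
\]
equals $r/\bff(z,w)$ on $|\zeta|=r$.

Define $r_1$ by $1-r_1^2=2(1-r^2)$. Then $h_r=(1+h_{r_1})/2$, so $\Re h_r\ge1/2$ on $|\zeta|=r_1$. The harmonic function $\Re\langle h_r^{-1}\xi,\xi\rangle$ is therefore at most $2|\xi|^2$ on $|\zeta|=r_1$. By Lemma \ref{sturm}(i) it is at least $s^{-1}|\bff\xi|^2$ on $|\zeta|=r$. This circle meets $B$ in an arc of Euclidean length $O(1-r)$. The Poisson kernel of $|\zeta|<r$, at a point of $|\zeta|=r_1$ nearest to the arc, is at least $c/(1-r)$ on the arc. So the integral of $|\bff\xi|^2$ over the arc, in hyperbolic arclength, is at most $Cd_0|\xi|^2$. Integrating over the circles that meet $B$ proves (\ref{average}).

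Take $\xi=\bS(z_0,w)^{-2}$. By Lemma \ref{sturm}(i),(ii), for $z\in B$ we have $|\bC^{-2}|=|\bff^2\bS^{-2}|\le Cd_0|\bff\xi|$. Thus $p(w)\le Cd_0^3|\xi|^2$, and $|\xi|^2\le Cd_0^{-6}$ by Lemma \ref{sturm}(iii).
\end{proof}

Area grows exponentially in $\HH$, so this bound alone does not control integrals of $p$. The next lemma shows that $p$ has the tails it would have if it were carried by a single geodesic.

\begin{lemma}\label{tail}
For $N\ge1$,
\[
\int_\HH\min\big(1+d(z_0,w),N\big)^{5/2}\,p(w)\,\Lambda(w)\le C\sqrt N .
\]
\end{lemma}

\begin{proof}
Divide the circle of directions at $z_0$ into dyadic arcs. An arc $I$ of level $|I|=n\ge0$ has angle $2\pi2^{-n}$. Let $Q_I$ consist of the points with direction in $I$ and with distance from $z_0$ between $n\log2$ and $(n+1)\log2$. These boxes have bounded diameter and area comparable to one. By Lemma \ref{sturm}(ii), $p$ is comparable on $Q_I$ to $p_I=\int_{Q_I}p\Lambda$.

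\emph{Good arcs.} Number the arcs of a level $n\ge4$ cyclically. Consider pairs of radial segments crossing two boxes whose indices differ by $2$ or $3$. These pairs have compact closure modulo isometries. The segments of each pair lie on distinct geodesics, and the limits as $n\to\infty$ lie on distinct asymptotic geodesics. Let $\eta$ be the absolute constant given by Lemma \ref{damping}(iii). Call $I$ \emph{good} if $|I|\ge n_0$ and $v$ has integral at least $\eta$ on every radial segment crossing $Q_I$. Otherwise call it \emph{bad}. The absolute constant $n_0\ge4$ is chosen below.

At levels at least $n_0$, the indices of two bad arcs cannot differ by $2$ or $3$. Children of equal or adjacent arcs have indices differing by at most $3$. By induction, the chains of bad arcs descending from a given arc of level at least $n_0$ reach at most two arcs at each level, and these are adjacent. Say that $J$ \emph{follows} $I$ if $I$ is the last good proper ancestor of $J$. Then a good arc has at most $8$ followers at each level. Also, at most $2^{n_0+2}$ arcs of each level have no good proper ancestor.

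\emph{The mass beyond a good arc.} We claim that for good $I$ and $J\subset I$,
\begin{equation}\label{shadow}
p_J\le C(1+|J|-|I|)^{-4}p_I,\qquad \sum_{J\subset I}p_J\le Cp_I .
\end{equation}
A bounded number of levels below $I$ is handled by Lemma \ref{sturm}(ii). So let $w\in Q_J$ with $|J|-|I|$ large, let $z\in B$, and fix $w_I\in Q_I$. The geodesics $[z,w]$ and $[z_0,w]$ converge exponentially. Thus $[z,w]$ has a subsegment of length $\log2$ which is pointwise within $C2^{-|I|}$ of $[z_0,w]\cap Q_I$. The function $v$ is Lipschitz, so for a large absolute $n_0$ its integral over this subsegment is at least $\eta/2$.

Let $w_1$ be the terminal point of the subsegment, and let $b$ be the value of $\bC'/\bC$ there. Lemma \ref{sturm}(i) gives $\Re b\ge c$. Restarting (\ref{ode}) at $w_1$, we have
\[
\bC(z,w)=\bC(z,w_1)\,\bS(w_1,w)\,\big(b+1/\bff(w_1,w)\big).
\]
The last factor has real part at least $c$, so its inverse is bounded. With Lemma \ref{sturm}(ii) this gives
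\[
|\bC(z,w)^{-2}|\le C\,|\bS(w_I,w)^{-2}\bC(z,w_I)^{-2}| .
\]
Square this inequality, apply parts (iii) and (v) of Lemma \ref{sturm} respectively, and integrate over $z\in B$. This proves (\ref{shadow}).

\emph{Summation.} Put $\pi_n=\sum_{|I|=n}p_I$ and fix $m\ge1$. Consider the arcs of level at least $m$ that have no good proper ancestor of level at least $m$. Every other arc of level at least $m$ descends from a good member of this collection. By (\ref{shadow}), $\sum_{n\ge m}\pi_n$ is at most $C$ times the sum of $p_J$ over the collection. Each member either follows an arc of level less than $m$ or has no good proper ancestor. The counts above, together with (\ref{shadow}) and Lemma \ref{pointwise}, give
\[
\sum_{n\ge m}\pi_n\le C\sum_{j<m}(m-j)^{-3}\pi_j+Cm^{-2}.
\]
We may assume that $N$ is an integer. Multiply by $m^{3/2}$, sum over $1\le m\le N$, and use $m\le(j+1)(m-j)$. The result is
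\[
\sum_n\min(n,N)^{5/2}\pi_n\le C\sum_{j<N}(j+1)^{3/2}\pi_j+C\sqrt N .
\]
The terms on the right with $j$ above an absolute constant are absorbed by the left side. The remaining terms, including $\pi_0$, are bounded by Lemma \ref{pointwise}.
\end{proof}

Let $\Omega_n$ be the part of $\Omega_+$ of degree $n$.

\begin{lemma}\label{source}
For $M=1,2,4,\dots$,
\[
\sum_{M\le n+1<2M}\big(\|\alpha\Omega_n\|_\Gamma^2+M^{-1}\|\alpha K\Omega_n\|_\Gamma^2\big)\le\frac CM\|\alpha\|_2^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{mean}), (\ref{awkernel}) and (\ref{normalize}), it suffices to bound by $C/M$ the hyperbolic integral over $B\times\HH$ of
\[
\Sigma(z,w)=\sum_{M\le n+1<2M}\big(|(\bC^{-2})_n|^2+M^{-1}|(\bff\bC^{-2})_n|^2\big).
\]
Only the parts of $\bff$ of degree less than $2M$ contribute. So Lemma \ref{sturm}(iii) gives $\Sigma\le C|\bC^{-2}|^2$. By Lemma \ref{sturm}(iv) and $\|\bff\|_*\le s$, the derivation $\xi\mapsto\dot\xi$ takes $\bC^{-2}$ and $\bff\bC^{-2}$ to elements of norm at most $s^2|\bC^{-2}|$ and $2s^3|\bC^{-2}|$. For $M\ge2$ the degrees in the sum are at least $M/2$, and so also $\Sigma\le C(s^4M^{-2}+s^6M^{-3})|\bC^{-2}|^2$. In all cases,
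\[
\Sigma\le C\min\big(1,(1+s)/\sqrt M\big)^{5/2}|\bC^{-2}|^2 .
\]
Lemma \ref{tail} with $N=\sqrt M$ bounds the integral by $CM^{-5/4}M^{1/4}$.
\end{proof}

\section{Decay of the Neumann series.}

It remains to estimate the factor $P_-G$ of $X_+$. We begin with two facts about an $\cA$-valued function $\omega\in L^2(\CC)$, smooth off $\RR$, for which $y\bar\partial\omega\in L^2(\CC\setminus\RR)$. A direct computation of formal adjoints gives $K^*K=(y\bar\partial)^*(y\bar\partial)+\frac12$. Hence
\begin{equation}\label{bochner}
\|K\omega\|^2=\|y\bar\partial\omega\|^2+\tfrac12\|\omega\|^2 .
\end{equation}
There are no boundary terms, because each half plane is exhausted by cutoff functions whose hyperbolic gradients tend uniformly to zero.

Next let $e=y^2|\omega|^2$, so that $|\nabla e|\le2y^2|\omega|(|K\omega|+|y\bar\partial\omega|)$. Multiply the inequality $4\le\Delta v+Cv$ by $e\Lambda$ and integrate by parts with the same cutoffs. Lemma \ref{damping}(i) and (\ref{bochner}) give
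\begin{equation}\label{uncertainty}
\|\omega\|^2\le C\,\|\sqrt v\,\omega\|\,\|K\omega\| .
\end{equation}

\begin{lemma}\label{decay}
There is an absolute constant $0<\delta<1/2$ with the following property. Let $h\in L^2(\CC)$ be $\cA$-valued, homogeneous and smooth off $\RR$, and let $M\ge1$. Then
\[
\|P_-Gh\|^2\le Ck^{1/2-\delta}M^\delta\big(\|h\|^2+M^{-1}\|y\partial h\|^2\big).
\]
\end{lemma}

\begin{proof}
Normalize the last factor to be one. We have $Gh=\sum_{n=0}^k\omega_n$, where $\omega_0=Th$ and $\omega_{n+1}=T(\mu\omega_n)$. The terms have different degrees, so $\|P_-Gh\|^2=\sum\|P_-\omega_n\|^2$. Put
\[
E_n=\|\omega_n\|^2,\qquad V_n=\|\sqrt v\,\omega_n\|^2,\qquad H_n=\|K\omega_n\|^2 .
\]
Off the real axis, $y\bar\partial\omega_0=y\partial h$ and $y\bar\partial\omega_{n+1}=\mu K\omega_n$. Lemma \ref{mult}, (\ref{bochner}) and (\ref{uncertainty}) now give $E_0\le1$, $H_0\le M$, and
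\[
E_{n+1}\le E_n-V_n,\qquad H_{n+1}\le H_n+\tfrac12E_n,\qquad E_n^2\le2mV_nH_n,
\]
where $m\ge2$ is an absolute integer.

As long as $E_n\ne0$, put $x_n=V_n/E_n$. Then $E_{n+1}\le(1-x_n)E_n$ and $H_{n+1}\le(1+mx_n)H_n$. So $E_n^mH_n$ is nonincreasing, and is at most $M$. It follows that $x_n\ge E_n^{m+1}/(2mM)$, and therefore $E_{n+1}^{-m-1}\ge E_n^{-m-1}+1/(2M)$. With $\delta=1/(m+1)$ we obtain
\begin{equation}\label{energy}
E_n\le\Big(\frac{2M}{n+1}\Big)^\delta .
\end{equation}

By Lemma \ref{damping}(ii) and (\ref{mean}), a function $\psi$ in the range of $P_-$ satisfies $\int|\psi|^2(N^{-1}+v)^{-1}d^2z\le C\sqrt N\|\psi\|^2$. By duality, $\|P_-\omega_n\|^2\le C\sqrt N\,(E_n/N+V_n)$. Since $V_n\le E_n-E_{n+1}$, estimate (\ref{energy}) gives
\[
\sum_{N\le n+1<2N}\|P_-\omega_n\|^2\le C\sqrt N\,E_{N-1}\le CN^{1/2-\delta}M^\delta .
\]
Sum over the powers of two $N\le k+1$.
\end{proof}

\begin{theorem}\label{origin}
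For every $R$ and every $k\ge1$, we have $\|D^kg_0\|\le C\,k!\sqrt k$.
\end{theorem}

\begin{proof}
Let $\psi$ range over an orthonormal basis of $L^2(\cF\cap\HH)$ consisting of functions with compact support in $\HH$. Apply Lemma \ref{decay} to $h=\alpha\Omega_n\psi$, for which $y\partial h=\alpha K\Omega_n\psi$, and sum over the basis. This gives
\[
\|P_-G\alpha\Omega_n\|_\Gamma^2\le Ck^{1/2-\delta}M^\delta\big(\|\alpha\Omega_n\|_\Gamma^2+M^{-1}\|\alpha K\Omega_n\|_\Gamma^2\big).
\]
By the Cauchy-Schwarz inequality and Lemma \ref{source},
\[
\sum_{M\le n+1<2M}\|P_-G\alpha\Omega_n\|_\Gamma\le Ck^{1/4-\delta/2}M^{\delta/2}\|\alpha\|_2 .
\]
Summing over the powers of two $M\le k+1$, we find $\|X_+\|_\Gamma\le Ck^{1/4}\|\alpha\|_2$. The isometry $h(z)\mapsto\overline{h(\bar z)}$ commutes with $T$, $\mu$ and $\beta$, and exchanges the half planes. So also $\|X_-\|_\Gamma\le Ck^{1/4}\|\beta\|_2$. Now apply (\ref{reduction}).
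\end{proof}

We return to scalar Beltrami coefficients. Write $(1-r)^{-3/2}=\sum a_nr^n$, so that $a_n$ is comparable to $\sqrt{n+1}$. Theorem \ref{origin} allows independent directions, so it applies to each term of the differentiated expansion of Lemma \ref{trace}. For $\|\mu\|_\infty=r<1$ and $k\ge0$,
\begin{equation}\label{ball}
\|D^kg_\mu\|\le\sum_{n\ge k}\frac{\|D^ng_0\|}{(n-k)!}\,r^{n-k}\le C\frac{d^k}{dr^k}(1-r)^{-3/2}=\frac{C\,k!\,a_k}{(1-r)^{k+3/2}} .
\end{equation}
This is the upper bound in the theorem of the introduction.

\section{Pinching directions.}

Consider any sequence of surfaces with simple closed geodesics of lengths $\ell\to0$. Normalize each group so that the geodesic lifts to the imaginary axis, with stabilizer $\Gamma_0$ generated by $z\mapsto e^\ell z$. Put
\[
\nu_0=-\frac{y^2}{\bar z^2},\qquad \nu_\ell=\sum_{A\in\Gamma_0\backslash\Gamma}A^*\nu_0 .
\]
The differential $\nu_\ell$ is a multiple of the geodesic-length gradient studied in \cite{Wcurv}.

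\begin{lemma}\label{pinch}
As $\ell\to0$ we have $\|\nu_\ell\|_\infty\to1$, $\|\nu_\ell\|_2^2\sim\pi\ell/2$, and
\[
\frac{g_{t\nu_\ell}(\nu_\ell,\nu_\ell)}{\|\nu_\ell\|_2^2}\longrightarrow\mathcal G(t)=\big(1-|1-\sqrt{1-t}\,|^2\big)^{-3}.
\]
The convergence is locally uniform, with all derivatives, on the complex disc $|t|<1$.
\end{lemma}

\begin{proof}
The modulus of a term of $\nu_\ell$ is $\cosh^{-2}$ of the distance to the corresponding lift. By the collar lemma, distinct lifts are at distance at least $2H$, where $H\to\infty$. All lifts but at most one have distance at least $H$ from a given $z$. The unit discs about their points nearest to $z$ are disjoint. So these lifts contribute at most $C\int_{d(z,\cdot)\ge H-1}e^{-2d(z,\cdot)}\Lambda\le Ce^{-H}$. Hence $\|\nu_\ell\|_\infty\to1$, and $\nu_\ell\to\nu_0$ locally uniformly.

Fix $t$, and let $\Psi_\ell=(\varphi\circ F)F_z^2$ be the expression in (\ref{wp}) for $\mu=t\nu_\ell$ and $\beta=\nu_\ell$. The maps $F$ converge in $C^1_{loc}(\HH)$, and the differentials $L^\mu\beta$ converge boundedly and pointwise. So $\Psi_\ell\to\Psi_0$ locally uniformly. The functions $y^2|\varphi|$ are uniformly bounded, and by (\ref{distortion}) so are $y^2|\Psi_\ell|$. Unfold (\ref{wp}) to $\HH/\Gamma_0$ and use the strip coordinate $\zeta=\log z=x+i\theta$, in which $\nu_0=-\sin^2\theta$. Bounded convergence gives
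\[
\ell^{-1}g_{t\nu_\ell}(\nu_\ell,\nu_\ell)\longrightarrow\int_0^\pi\nu_0\Psi_0\,d\theta .
\]

Put $a=\sqrt{1-t}$, so that $\int_0^\pi(1-t\sin^2\theta)^{-1}d\theta=\pi/a$. The limiting map of the strip is
\[
F(x+i\theta)=\kappa\Big(x+i\int_0^\theta\frac{1+t\sin^2\vartheta}{1-t\sin^2\vartheta}\,d\vartheta\Big),\qquad \kappa^{-1}=\Re\Big(\frac2a-1\Big).
\]
Thus $F_\zeta=\kappa/(1-t\sin^2\theta)$, and $I=\int_0^\pi\nu_0F_\zeta^2\,d\theta=-\frac\pi2\kappa^2a^{-3}$. The limiting quadratic differential $\varphi$ is translation invariant, so it is a constant multiple $\varphi_0\,d\zeta^2$. Harmonic projection preserves the pairing with $d\zeta^2$ on a quotient annulus. This gives $\frac\pi2\bar\varphi_0=I/\kappa$. The limit is therefore
\[
\varphi_0I=\frac{2|I|^2}{\pi\kappa}=\frac\pi2\kappa^3|a|^{-6}=\frac\pi2\big(2\Re a-|a|^2\big)^{-3}=\frac\pi2\,\mathcal G(t).
\]
The case $t=0$ gives the asymptotics of $\|\nu_\ell\|_2$. The bounds (\ref{ball}) upgrade pointwise convergence to convergence with all derivatives.
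\end{proof}

We can now prove the lower bound in the theorem. For real $t$ write $\mathcal G(t)=\sum\gamma_nt^n$. The series $1-\sqrt{1-t}=\sum_{n\ge1}u_nt^n$ has positive coefficients. So $\gamma_1=0$, and $\gamma_n>0$ for $n\ne1$. Moreover
\[
\mathcal G(t)=(1-t)^{-3/2}\big(2-\sqrt{1-t}\big)^{-3},
\]
and Darboux's method gives $\gamma_n\sim a_n/8$. Hence $\gamma_n\ge ca_n$ for all $n\ne1$. It follows that
\[
\mathcal G^{(k)}(r)\ge c\,k!\,a_k(1-r)^{-k-3/2}\qquad(k\ne1,\ 0\le r<1).
\]
For $k=0$ the constant term compensates for the missing linear term. Every type other than the thrice punctured sphere admits a pinching sequence. Take $\mu=r\nu_\ell/\|\nu_\ell\|_\infty$, $\mu_j=\nu_\ell/\|\nu_\ell\|_\infty$ and $\alpha=\beta=\nu_\ell/\|\nu_\ell\|_2$. Lemma \ref{pinch} gives $\liminf\|D^kg_\mu\|\ge\mathcal G^{(k)}(r)$, and the theorem is proved.

\section{Applications.}

We now measure all directions in the Weil-Petersson norm. Let $\rho$ be the maximum of $\|\nu\|_\infty/\|\nu\|_2$ on $B_{Harm}(R)$, and let $\ell$ be the minimum of $1$ and the systole. Bridgeman and Wu \cite[Section 3.3]{BW} prove that $\rho\le\sqrt{2/\ell}$ when Teichm\"uller space has complex dimension at least two. For the two types of dimension one, \cite[Corollary 11]{Wcurv} gives $\rho\le C\ell^{-1/2}$ for small $\ell$, and compactness covers the rest of moduli space. So $\rho\le C\ell^{-1/2}$ always, and the next theorem contains the corollary of the introduction. We write $|\mathbf D^m\Rm|$ for the maximum, on real unit vectors, of the $m$-th covariant derivative of the curvature tensor.

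\begin{theorem}
For $k\ge2$ and Weil-Petersson unit vectors $\alpha,\beta,\mu_1,\dots,\mu_k$,
\[
\big|D^kg_0[\mu_1,\dots,\mu_k](\alpha,\beta)\big|\le C\,k!\sqrt k\,\prod_j\|\mu_j\|_\infty\le C\,k!\sqrt k\,\rho^k .
\]
For $m\ge0$ we have $|\mathbf D^m\Rm|\le C^{m+1}m!\,\rho^{m+2}$. If $\ell$ is below a threshold depending only on the order, then the maximum of the first quantity is at least $c\,k!\sqrt k\,(2/(\pi\ell))^{k/2}$, and $|\mathbf D^m\Rm|\ge c^{m+1}m!\,\ell^{-1-m/2}$.
\end{theorem}

\begin{proof}
The bounds for $D^kg_0$ follow from Theorem \ref{origin} and Lemma \ref{pinch}. The threshold is independent of the type, because the lemma holds along every sequence with $\ell\to0$.

For curvature, regard $B_{Harm}(R)$ as a real Hilbert space and $\Re g$ as a function with values in its endomorphisms. The $k$-th Taylor coefficient has multilinear norm at most $C\sqrt k\rho^k$. Complexifying an argument increases this norm by at most $\sqrt2$. So $\Re g$ extends holomorphically to a ball of radius $c/\rho$ in the complexified space, and stays within $1/2$ of the identity there. On a smaller ball of comparable radius, Cauchy estimates bound the Christoffel symbol, as a bilinear map, by $C\rho$, and the curvature tensor by $C\rho^2$. Now halve the radius in $m$ equal steps, taking one covariant derivative at each step. The coordinate derivative costs a factor $Cm\rho$, and each of the at most $m+4$ connection terms costs $C\rho$. Thus $|\mathbf D^m\Rm|\le C\rho^2(Cm\rho)^m$. Only multilinear norms have been used, so the dimension does not enter. The upper bound follows from $m^m\le e^mm!$.

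For the lower bound, take orthonormal complex coordinates $(t_j)$ with first basis vector $\nu_\ell/\|\nu_\ell\|_2$. In Bers coordinates, the expansion of the metric has no nonconstant purely holomorphic terms \cite[Theorem 4.5]{Wbers}, \cite[Section 6]{Weq}. The Christoffel symbols therefore vanish when $\bar t$ is set to zero. Up to the sign and normalization of the curvature tensor,
\[
\mathbf D_1^mR_{1\bar11\bar1}(0)=\frac{\partial^{m+2}g_{1\bar1}}{\partial t_1^{m+1}\partial\bar t_1}(0)\sim\frac32\,(m+1)!\,u_{m+1}\Big(\frac2{\pi\ell}\Big)^{1+m/2}
\]
by Lemma \ref{pinch}. The coefficient $u_n$ is comparable to $n^{-3/2}$. Passing from complex to real vectors loses at most a factor $C^{m+1}$, and the lower bound follows.
\end{proof}

\end{document}
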